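\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\fh}{\mathfrak h}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\scn}{\mathrm{sc}}

\begin{document}

\title{Purity for principal bundles with a regular automorphism
over local complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $R$ be a local complete intersection of dimension at least four, and let
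$G$ be a reductive $R$-group scheme. Suppose that a principal $G$-bundle over
the punctured spectrum of $R$ is equipped with an everywhere regular section of
the associated simply connected group scheme. We show that the bundle and the
section extend to $R$. {\it Nothing is assumed about the characteristic.}
It follows that torsors under the centralizer of a regular element extend as
well. In dimension three, for semisimple $G$, the obstruction to extending such
a torsor lies in a torsion free group.
\end{abstract}

\section{Main results}\label{sec:main}

Let $R$ be a regular local ring and let $G$ be a reductive $R$-group scheme.
The Grothendieck--Serre conjecture predicts that a principal $G$-bundle over $R$
is determined by its generic fibre. For rings containing a field this is a
theorem of Fedorov--Panin \cite{FP} and Panin \cite{Pan}. Liu \cite{Liu} has
extended it to unramified rings, and Guo \cite{Guo} has treated quasi-split
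groups in dimension two.

The companion problem is that of {\it purity}: which bundles over a large open
subset of $\Spec R$ come from $R$? If $\dim R=2$, every bundle over the punctured
spectrum does \cite[Thm.~6.13]{CTS}. In higher dimensions this fails already for
vector bundles. For line bundles, on the other hand, Grothendieck \cite{SGA2}
proved that it holds even over complete intersections of dimension at least four.
We extend his theorem to all reductive group schemes, for bundles which have a
regular automorphism.

This is a narrower result than those of \cite{FP,Pan,Liu}. We do not prove the
ramified case of the Grothendieck--Serre conjecture, and we do not prove purity
for bundles without such an automorphism.

An element of a reductive group over an algebraically closed field, or of its Lie
algebra, is {\it regular} if the dimension of its centralizer equals the rank.
Let $G^{\scn}$ be the simply connected cover of the derived group of $G$.
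The group $G$ acts on $G^{\scn}$ by conjugation, so a principal $G$-bundle $E$
gives a twisted form $G^{\scn}_E$. A {\it regular pair} $(E,\varphi)$ consists of
a principal $G$-bundle $E$ and a section $\varphi$ of $G^{\scn}_E$ which is regular
at every geometric point. If $G$ is simply connected, then $\varphi$ is just an
automorphism of $E$. Over $\QQ$-schemes we also consider {\it additive regular
pairs}, in which $\varphi$ is an everywhere regular section of the adjoint bundle
$(\Lie G)_E$.

\begin{thm}\label{thm:main}
Let $S$ be a Noetherian scheme whose local rings are complete intersections.
Let $U\subset S$ be an open subscheme containing all points of codimension at most
three, and let $G$ be a reductive $S$-group scheme. Then every regular pair over
$U$ extends to a regular pair over $S$, uniquely up to a unique isomorphism.
If $S$ is a $\QQ$-scheme, the same holds for additive regular pairs.
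\end{thm}

\begin{cor}\label{cor:main}
Let $R$ be a local complete intersection of dimension at least four, and let $G$
be a reductive $R$-group scheme. Let $E$ be a principal $G$-bundle over the
punctured spectrum of $R$.
\par
(i) If $R$ is strictly henselian, then $E$ is trivial if and only if it is part of
a regular pair.
\par
(ii) If $R$ is regular and contains a field, and if $E$ is generically trivial and
is part of a regular pair, then $E$ is trivial.
\end{cor}

\begin{proof}
A bundle which is part of a regular pair extends to $R$ by
Theorem~\ref{thm:main}. In case (i) the extension is trivial because $G$ is
smooth. In case (ii) it is trivial by \cite{FP,Pan}. For the converse in (i), note
that the regular elements form a fibrewise dense open subscheme of $G^{\scn}$.
Such a subscheme has a point over a strictly henselian ring.
\end{proof}

Some hypothesis on $E$ is needed in (ii), as the second syzygy of the residue
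field shows. The bound on the codimension in Theorem~\ref{thm:main} is sharp, even
for regular $S$ (Remark~\ref{rem:sharp}).

Theorem~\ref{thm:main} is deduced from the following two results. In both of them
$H$ is a split simple simply connected group scheme over $\ZZ$, of rank $r$, with
Lie algebra $\fh$, split maximal torus $T$, root system $\Phi$ and Weyl group $W$.
We write
\[
 \chi\colon H\to C=T/W\cong\mathbb A^r_{\ZZ}
\]
for the adjoint quotient. A regular pair $(E,\varphi)$ for the adjoint group
$H^{\ad}$ over a scheme $X$ gives a morphism $\chi(\varphi)\colon X\to C$.

\begin{thm}\label{thm:crit}
There is a finite flat morphism $D\to C$, whose fibres are local complete
intersections, with the following properties.
\par
(i) A regular pair $(E,\varphi)$ for $H^{\ad}$ over a scheme $X$ determines a line
bundle $\cL(E,\varphi)$ on $X\times_CD$, compatibly with isomorphisms and with
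base change.
\par
(ii) Let $R$ be a Noetherian local ring of depth at least three. A regular pair
$(E,\varphi)$ over the punctured spectrum of $R$ extends to a regular pair over
$R$ if and only if $\cL(E,\varphi)$ is trivial.
\end{thm}

Differentiating $\chi$ along the right invariant vector fields, we get an
$H^{\ad}$-equivariant map $\delta\colon\fh\otimes\cO_H\to\cO_H^r$. Let $H^{\reg}$
be the open subscheme on which $\delta$ is surjective. By a theorem of Steinberg
its geometric points are the regular elements.

\begin{thm}\label{thm:roots}
Suppose that $H$ is {\bf simply laced}. Let $W_\theta\subset W$ be the stabilizer of
the highest root $\theta$, and set $D=T/W_\theta$. Then $D\to C$ is finite and
flat, and its fibres are local complete intersections. Moreover, let
$\pi\colon H^{\reg}\times_CD\to H^{\reg}$ be the projection. There are an
$H^{\ad}$-equivariant line bundle $\cL$ on $H^{\reg}\times_CD$ and an equivariant
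exact sequence of vector bundles
\begin{equation}\label{eq:roots}
 0\to\pi_*\cL\to\fh\otimes\cO_{H^{\reg}}\xrightarrow{\ \delta\ }\cO_{H^{\reg}}^r\to0.
\end{equation}
\end{thm}

Theorem~\ref{thm:roots} is proved in Section~\ref{sec:roots}.
Section~\ref{sec:lemma} contains a lemma which lets us pass to the other root
systems. Theorem~\ref{thm:crit} is proved in Section~\ref{sec:crit}, and
Theorem~\ref{thm:main} in Section~\ref{sec:proof}. In Section~\ref{sec:cons} we
give two consequences, one for torsors under centralizers and one for Higgs
bundles.

Here is the idea of the proof. A vector bundle with a regular automorphism is the
direct image of a line bundle on its spectral cover, as in \cite{BNR}. That cover
is again a complete intersection, so for $\GL_n$ Grothendieck's theorem applies at
once. A general group has no representation which behaves so simply. However, by
\eqref{eq:roots} the adjoint representation does so up to a trivial quotient, and
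the extension class vanishes for reasons of depth. The sequence \eqref{eq:roots}
lives on a regular scheme over $\ZZ$, where it can be checked in codimension one.
{\it For this reason the small primes need no separate treatment.}

Regular pairs are described by torus bundles on cameral covers in the work of
Donagi--Gaitsgory \cite{DG}, over $\CC$. Regular centralizers are studied in
\cite{Ngo,BC} under restrictions on the characteristic. In characteristic zero one
should also be able to obtain Theorem~\ref{thm:main} from \cite{DG} and
\cite{SGA2}; our argument covers, for example, $E_8$ at the primes $2$, $3$ and $5$.
The closest predecessor of Theorem~\ref{thm:roots} known to us is the description
of minuscule and quasi-minuscule representations by spectral covers, due to
Friedman--Morgan \cite{FM} over $\CC$. The method of comparing a
Grothendieck--Springer variety with a fibre product is standard. A different
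extension of Grothendieck's theorem, to vector bundles satisfying a depth
condition, is given in \cite{Ces}.

\section{Proof of Theorem~\ref{thm:roots}}\label{sec:roots}

Fix a Borel subgroup $B\supset T$, root homomorphisms $x_\alpha$ and the
corresponding root vectors $e_\alpha$. We use the following results of Steinberg
\cite[1.1, 1.2, 1.5, 3.2, 3.5, 6.6]{St1}. They hold over any algebraically closed
field $k$, whether or not $H$ is simply laced.
\begin{itemize}
\item[(S1)] An element $g\in H(k)$ is regular if and only if $\delta_g$ is
surjective. It is regular if and only if it lies in only finitely many Borel
subgroups.
\item[(S2)] Two regular elements with the same image in $C$ are conjugate.
\item[(S3)] Every element is conjugate to one of the form
$s\prod_{\alpha\in\Psi}x_\alpha(c_\alpha)$, where $s\in T(k)$ and $\Psi$ is the set
of positive roots $\alpha$ with $\alpha(s)=1$. Such an element is regular if and
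only if $c_\alpha\neq0$ for each $\alpha\in\Psi$ which is not a sum of two elements
of $\Psi$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:roots}]
{\it Step 1. The cover $D$.}
The group $W_\theta$ is generated by the reflections in a set $I$ of simple roots.
Let $\omega_1,\dots,\omega_r$ be the fundamental weights. The $W_\theta$-orbit sums
of the weights $\sum n_i\omega_i$ with $n_i\ge0$ for $i\in I$ form a basis of
$\ZZ[T]^{W_\theta}$. By the usual induction on the dominance order, this ring is a
polynomial ring in the orbit sums of the $\omega_i$, $i\in I$, over the ring of
Laurent polynomials in the $\omega_j$, $j\notin I$. So $D\to C$ is a finite morphism
between smooth $\ZZ$-schemes of relative dimension $r$. Hence it is flat, and its
fibres are local complete intersections. Since $W$ is transitive on $\Phi$, its
degree is $[W:W_\theta]=|\Phi|$.

{\it Step 2. Its pull-back to $H^{\reg}$.}
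Let $P\supset B$ be the parabolic subgroup of type $I$. Set
\[
 Y=\{(g,y)\in H^{\reg}\times H/P\ :\ gy=y\}.
\]
This is an open subscheme of $H\times^PP$, so it is integral and smooth over $\ZZ$.
The characters of the Weyl modules of the Levi quotient of $P$ span
$\ZZ[T]^{W_\theta}$. They define a conjugation invariant morphism
$\chi_P\colon P\to D$ which lifts $\chi|_P$. We get an equivariant morphism
\[
 q\colon Y\to H^{\reg}\times_CD,\qquad (g,hP)\mapsto\bigl(g,\chi_P(h^{-1}gh)\bigr).
\]

{\it We claim that $q$ is an isomorphism.} An element of a parabolic subgroup lies
in a Borel subgroup of it. So by (S1) the proper morphism $Y\to H^{\reg}$ is
finite, and hence $q$ is finite. For general $t\in T(\CC)$ the fixed points of $t$
on $H/P$ are the points $wP$, $w\in W/W_\theta$, and $q$ maps them bijectively onto
the fibre of $D$ over $\chi(t)$. The target of $q$ is flat over $H^{\reg}$, so it is
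irreducible and $q$ is birational. The target is also smooth over $D$, hence
normal. The claim follows. From now on we identify $Y$ with $H^{\reg}\times_CD$.

{\it Step 3. The map $\rho$.}
The group $P$ preserves the line spanned by $e_\theta$. This gives an equivariant
line subbundle of $\fh\otimes\cO_{H/P}$. Let $\cN\subset\fh\otimes\cO_Y$ be its
pull-back. Restriction of linear forms gives a map
\[
 \varepsilon\colon\fh^*\otimes\cO_{H^{\reg}}\to\pi_*(\cN^{-1}).
\]
The fibres of $\pi$ are Gorenstein, so the relative dualizing sheaf $\omega_\pi$ is
invertible. Set $\cL=\cN\otimes\omega_\pi$. Then $\pi_*\cL$ is the dual of
$\pi_*(\cN^{-1})$, and the dual of $\varepsilon$ is an equivariant map
\[
 \rho\colon\pi_*\cL\to\fh\otimes\cO_{H^{\reg}}.
\]
At a geometric point $g$, the image of $\rho_g$ is the annihilator of the linear
forms vanishing on the finite scheme $Y_g$. We call it the {\it span} of $Y_g$.

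Let $k$ be algebraically closed, of any characteristic. Let $t\in T(k)$ satisfy
$\alpha(t)\neq1$ for all $\alpha\in\Phi$. The scheme $Y_t$ has length $|\Phi|$ and
contains the $|\Phi|$ points $wP$, at which $\cN$ is spanned by $e_{w\theta}$. So
$\rho_t$ is injective, and its image is $\bigoplus_\alpha ke_\alpha$. This subspace
is the image of $1-\mathrm{Ad}(t)$, and hence it is killed by $\delta_t$. The
conjugates of such elements are dense, and $H^{\reg}$ is reduced. Therefore
$\delta\circ\rho=0$.

{\it Step 4. Exactness.}
The vector bundles $\pi_*\cL$ and $\ker\delta$ on $H^{\reg}$ both have rank $|\Phi|$.
Let $Z\subset H^{\reg}$ be the zero locus of the determinant of
$\rho\colon\pi_*\cL\to\ker\delta$. It is empty or of pure codimension one. We must
show that it is empty. By Step~3 it does not contain any fibre $H^{\reg}_{\mathbb F_p}$.
These fibres are irreducible, so it suffices to show that $Z_\CC$ has codimension
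at least two in $H^{\reg}_\CC$.

The elements of $T_\CC$ killed by two different positive roots form a subset of
codimension at least two, and $\chi$ is smooth on $H^{\reg}$. In view of (S3) and
Step~3, it remains to consider an element
\[
 g=s\,x_\beta(c),\qquad c\neq0,
\]
where $\beta$ is the only positive root with $\beta(s)=1$. We have to show that the
span of $Y_g$ has dimension at least $|\Phi|$.

Over $\CC$ the variety $H/P$ is the orbit of $[e_\theta]$ in $\mathbb P(\fh)$. Let
$M\cong\SL_2$ be generated by the root subgroups of $\pm\beta$. It commutes with
$s$. Let $\gamma$ be a root with $n=\langle\gamma,\beta^\vee\rangle\ge0$. As $H$ is
simply laced, $e_\gamma$ is a highest weight vector for $M$, of weight $n$. Hence
$[e_\gamma]\in Y_g$, and the span contains $e_\gamma$.

Suppose that $n>0$. The $M$-orbit of $[e_\gamma]$ is a line or a conic. On it $s$
acts trivially, while $x_\beta(c)$ has a double fixed point at $[e_\gamma]$. So the
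span also contains the tangent vector $[e_{-\beta},e_\gamma]$. If $n=1$, this vector
is a non-zero multiple of $e_{\gamma-\beta}$. If $n=2$, then $\gamma=\beta$, and it
is a non-zero multiple of the coroot vector $h_\beta$.

Thus the span contains $h_\beta$ and all the $e_\gamma$ with $\gamma\neq-\beta$.
These are $|\Phi|$ linearly independent vectors. The theorem is proved.
\end{proof}

\begin{rem}\label{rem:additive}
Sections~\ref{sec:roots}--\ref{sec:crit} have an additive version over $\QQ$.
Replace $\chi\colon H\to T/W$ by $\chi\colon\fh_\QQ\to\mathfrak t/W$, where
$\mathfrak t=\Lie T_\QQ$, and put $\delta=d\chi$. The scheme
$D=\mathfrak t/W_\theta$ is smooth by Chevalley's theorem. The scheme $Y$ consists
of the pairs $(x,hP)$ with $x$ regular and $\mathrm{Ad}(h^{-1})x\in\Lie P$. The
statements (S1)--(S3) hold by Kostant \cite{Kos}, with the elements
$s+\sum_{\alpha\in\Psi}c_\alpha e_\alpha$ and the condition $\alpha(s)=0$.
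In Step~3 one uses $\ad(t)$ instead of $1-\mathrm{Ad}(t)$. In Step~4 the double
fixed point becomes a double zero of the vector field $e_\beta$. Nothing else
changes.
\end{rem}

\section{A useful lemma}\label{sec:lemma}

Let $H$ be of type $B_n$, $C_n$, $F_4$ or $G_2$. Let $H'$ be the split simply
connected group scheme of type $D_{n+1}$, $A_{2n-1}$, $E_6$ or $D_4$ respectively.
Then $H$ is the closed subgroup scheme of $H'$ fixed by a pinned automorphism; see
\cite[\S11]{St2} and, over $\ZZ$, \cite{ALRR}. We mark the objects attached to $H'$
with a prime. The embedding has the following properties.
\begin{itemize}
\item[(F1)] One has $T=H\cap T'$ and $B=H\cap B'$. Restriction to $T$ maps $\Phi'$
onto $\Phi$, and positive roots onto positive roots.
\item[(F2)] One has $x_\alpha(c)=\prod x_{\alpha'}(\pm c)$, where $\alpha'$ runs over
the roots which restrict to $\alpha$.
\end{itemize}
If $H$ is simply laced, we set $H'=H$.

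\begin{lem}\label{lem:fold}
(i) Let $k$ be algebraically closed. An element $g\in H(k)$ is regular in $H$ if and
only if it is regular in $H'$.
\par
(ii) The embedding induces a homomorphism $H^{\ad}\to H'^{\ad}$. The resulting
representation $H^{\ad}\to\GL(\fh')$ is a closed immersion, and the quotient
$\GL(\fh')/H^{\ad}$ is an affine scheme.
\end{lem}

\begin{proof}
(i) The map $H/B\to H'/B'$ is injective. So by (S1), if $g$ is regular in $H'$, it
is regular in $H$.

Conversely, let $g=s\prod_{\alpha\in\Psi}x_\alpha(c_\alpha)$ be regular in $H$, as in
(S3). The corresponding set $\Psi'$ for $H'$ consists of the roots which restrict
to elements of $\Psi$. Take $\alpha'\in\Psi'$ which is not a sum of two elements of
$\Psi'$, and let $\alpha$ be its restriction.

Suppose that $\alpha=\beta+\gamma$ with $\beta,\gamma\in\Psi$. Then
$[e_\beta,e_\gamma]$ is a non-zero multiple of $e_\alpha$ in $\fh_\QQ$. By (F2) this
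forces $\alpha'=\beta'+\gamma'$ for some roots $\beta'$ and $\gamma'$ restricting to
$\beta$ and $\gamma$. These lie in $\Psi'$, which is a contradiction. Hence
$c_\alpha\neq0$ by (S3). By (F2) the coordinate of $g$ at $\alpha'$ is
$\pm c_\alpha$. So $g$ is regular in $H'$, again by (S3).

(ii) By (F1) the centre of $H$ is killed by all roots of $H'$. This gives the
homomorphism. Let $N$ be the kernel of $H^{\ad}_k\to\GL(\fh'_k)$, where $k$ is
algebraically closed. Its Lie algebra is stable under $T$, so it is the sum of its
weight spaces.

The Lie algebra of the maximal torus of $H^{\ad}_k$ acts faithfully on
$\fh_k\subset\fh'_k$, because the roots generate the character lattice of that
torus. A root vector acts non-trivially, because
$[e_\alpha,e_{-\alpha}]=\pm h_\alpha$. This element is non-zero in $\fh_k$, since
every coroot is part of a basis of the coroot lattice. Thus $\Lie N=0$. So $N$ is
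\'etale and normal, hence central, hence trivial.

Therefore the representation is a monomorphism. A monomorphism from a reductive
group scheme to $\GL_n$ is a closed immersion \cite[Thm.~5.3.5]{Con}. The quotient
of $\GL_n$ by a closed reductive subgroup scheme is affine
\cite[9.4.1, 9.7.5]{Alp}.
\end{proof}

\section{Proof of Theorem~\ref{thm:crit}}\label{sec:crit}

We shall often use the following form of Hartogs' principle. If $U$ is open in
$\Spec A$ and $\Gamma(U,\cO)=A$, then every $U$-point of an affine $A$-scheme
extends uniquely to an $A$-point.

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
Let $H\subset H'$ be as in Section~\ref{sec:lemma}. Set $V=\fh'$, and let $m$ be the
rank of $H'$. The restriction of $\chi'$ to $H$ is invariant under conjugation, so
it factors through a morphism $C\to C'$. Let $D'\to C'$ be the cover of
Theorem~\ref{thm:roots}, and set $D=C\times_{C'}D'$. By Lemma~\ref{lem:fold}(i), the
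map $\delta'\colon V\otimes\cO_H\to\cO_H^m$ is surjective precisely on $H^{\reg}$.

Let $(E,\varphi)$ be a regular pair over $X$. The section $\varphi$ is the same thing
as an $H^{\ad}$-equivariant morphism $E\to H^{\reg}\subset H'^{\reg}$. Pull back
along it the line bundle and the sequence of Theorem~\ref{thm:roots}, and descend
them from $E$ to $X$. We obtain a line bundle $\cL(E,\varphi)$ on $X\times_CD$ and an
exact sequence
\begin{equation}\label{eq:twisted}
 0\to\pi_*\cL(E,\varphi)\to V_E\xrightarrow{\ \delta'(\varphi)\ }\cO_X^m\to0,
\end{equation}
where $\pi\colon X\times_CD\to X$ is the projection. This proves (i).

Now let $R$ have depth at least three, and let $U$ be its punctured spectrum. Then
$\Gamma(U,\cO)=R$ and $H^1(U,\cO)=0$. Let $(E,\varphi)$ be a regular pair over $U$.
The morphism $\chi(\varphi)$ extends to $\Spec R$. Write
$\Spec R\times_CD=\Spec\widetilde R$. The ring $\widetilde R$ is finite and free over
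$R$, and in particular it is semi-local. If the pair extends, then
$\cL(E,\varphi)$ extends to $\widetilde R$ and is therefore trivial.

Conversely, suppose that $\cL(E,\varphi)$ is trivial. Then
$\pi_*\cL(E,\varphi)\cong\widetilde R\otimes_R\cO_U$ is a free $\cO_U$-module. Since
$H^1(U,\cO)=0$, the sequence \eqref{eq:twisted} splits. So $V_E$ is free.

It follows that $E$ is the pull-back of the bundle $\GL(V)\to\GL(V)/H^{\ad}$ along
a morphism $U\to\GL(V)/H^{\ad}$. The target is affine by
Lemma~\ref{lem:fold}(ii). So this morphism extends to $\Spec R$, and $E$ extends to
a bundle $\overline E$. The section $\varphi$ extends to a section
$\overline\varphi$ of the affine scheme $H_{\overline E}$.

Finally, a right inverse of $\delta'(\varphi)$ over $U$ extends to a right inverse of
$\delta'(\overline\varphi)$ over $R$. So $\delta'(\overline\varphi)$ is surjective at
the closed point, and $\overline\varphi$ is regular there.
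\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We use Grothendieck's theorem \cite[Exp.~XI, Thm.~3.13(ii)]{SGA2} in this form:
{\it every line bundle on the punctured spectrum of a local complete intersection
of dimension at least four is trivial.}

\begin{lem}\label{lem:descent}
Let $R$ be a Noetherian local ring of depth at least two, with punctured spectrum
$U$ and strict henselization $R'$. A regular pair over $U$ extends to a regular
pair over $R$ as soon as its pull-back extends to a regular pair over $R'$.
\end{lem}

\begin{proof}
One has $\Gamma(U_A,\cO)=A$ for every flat $R$-algebra $A$. The scheme of
isomorphisms between two pairs over $A$ is affine. Hence the descent datum over
$U_{R'\otimes_RR'}$ extends to $R'\otimes_RR'$, and by uniqueness it still satisfies
the cocycle condition. Faithfully flat descent is effective for affine schemes, and
regularity can be checked after the base change.
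\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Uniqueness follows from Hartogs' principle, applied locally on $S$ to the scheme
of isomorphisms. For existence, enlarge $U$ to the largest open subscheme to which
the pair extends as a regular pair. Suppose that $U\neq S$, and let $s$ be a generic
point of $S-U$. An extension over $\cO_{S,s}$ would spread out to a neighbourhood
of $s$ and glue with the given pair, contrary to the choice of $U$. So by
Lemma~\ref{lem:descent} it is enough to treat the following case: $S=\Spec R$, the
ring $R$ is a strictly henselian complete intersection of dimension at least four,
and $U$ is the punctured spectrum. The group $G$ is then split.

{\it First let $G=H^{\ad}$ be simple and adjoint.} Let $\widetilde R$ be as in
Section~\ref{sec:crit}. It is finite and flat over $R$, and its fibres are local
complete intersections. So it is a product of local complete intersections of the
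same dimension as $R$. The scheme $U\times_CD$ is the disjoint union of their
punctured spectra. By Grothendieck's theorem $\cL(E,\varphi)$ is trivial. By
Theorem~\ref{thm:crit} the pair extends.

{\it Now let $G$ be arbitrary.} Let $E^{\ad}$ be the $G^{\ad}$-bundle induced by $E$.
The group scheme $G^{\scn}_E$ depends only on $E^{\ad}$. Applying the first case to
each simple factor of $G^{\ad}$, we extend $(E^{\ad},\varphi)$ to a regular pair over
$R$. Since $R$ is strictly henselian, $E^{\ad}$ is trivial.

Hence $E$ is induced by an fppf torsor under the centre of $G$. The centre is a
product of groups $\mathbb G_m$ and $\mu_n$. Torsors under these groups extend,
because $\Pic U=0$ and $\Gamma(U,\cO)=R$. So $E$ extends. By uniqueness, the adjoint
bundle of this extension is the extension of $E^{\ad}$ found above. Thus $\varphi$
extends to a regular section.

For an additive pair, write $\Lie G$ as the sum of its centre and $\Lie G^{\scn}$.
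The central component of $\varphi$ extends by Hartogs' principle and has no effect
on regularity. For the other component repeat the argument, using
Remark~\ref{rem:additive}.
\end{proof}

\begin{rem}\label{rem:sharp}
The theorem fails if a point of codimension three is removed. Let $R$ be the local
ring at the identity of $\SL_{2,\CC}$, with matrix entries $a,b,c,d$. Set
\[
 \widetilde R=R[t]/\bigl(t^2-(a+d)t+1\bigr),\qquad u=t-a,\quad v=t-d.
\]
The completion of $\widetilde R$ is $\CC[[u,v,b,c]]/(uv-bc)$. The ideal $I=(u,b)^2$
is reflexive, is invertible on the punctured spectrum, and needs three generators.
So $I$ is a reflexive $R$-module of rank two which is not free. It gives a vector
bundle over the punctured spectrum of $R$ which does not extend. Multiplication by
$t$ is an automorphism of this bundle of determinant one. It is regular, because
the fibres are cyclic modules over it.
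\end{rem}

\section{Two consequences}\label{sec:cons}

Let $G$ be a reductive $R$-group scheme, and let $g\in G^{\scn}(R)$ be everywhere
regular. Let $J\subset G$ be the centralizer of $g$. In general $J$ is not
reductive. Its cohomology is taken in the fppf topology.

\begin{lem}\label{lem:gerbe}
The group scheme $J$ is flat and commutative. If $G$ is split and $(E,\varphi)$ is a
regular pair with $\chi(\varphi)=\chi(g)$, then the scheme of isomorphisms from
$(G,g)$ to $(E,\varphi)$ is a $J$-torsor.
\end{lem}

\begin{proof}
We may work with split groups over $\ZZ$. Put $H=G^{\scn}$; here $H$ need not be
simple. Consider the morphism of smooth $\ZZ$-schemes
\[
 G\times H^{\reg}\to H^{\reg}\times_CH^{\reg},\qquad (h,x)\mapsto(x,hxh^{-1}).
\]
It is surjective by (S2). Its fibres have dimension equal to the rank of $G$, which
is the difference of the dimensions of the source and the target. So it is
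faithfully flat. This gives the flatness of $J$ and the second assertion. The
universal centralizer is flat over the integral scheme $H^{\reg}$, and its generic
fibre is a torus. Hence it is commutative.
\end{proof}

\begin{thm}\label{thm:J}
Let $R$ be a Noetherian local ring of depth at least three, with punctured spectrum
$U$.
\par
(i) If $G$ is split, simple and adjoint, there is an exact sequence
\[
 0\to H^1(R,J)\to H^1(U,J)\to\Pic(U\times_CD).
\]
\par
(ii) If $R$ is a complete intersection of dimension at least four, the map
$H^1(R,J)\to H^1(U,J)$ is bijective.
\par
(iii) If $R$ is a complete intersection of dimension three and $G$ is semisimple,
this map is injective and its cokernel is torsion free.
\end{thm}

\begin{proof}
Injectivity holds in all cases by Hartogs' principle. Let $Q$ be a $J$-torsor over
$U$, and let $(E,\varphi)$ be the twist of $(G,g)$ by $Q$. Then $Q$ is the scheme of
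isomorphisms from $(G,g)$ to $(E,\varphi)$.

{\it The torsor $Q$ extends if and only if $(E,\varphi)$ extends to a regular pair.}
Indeed, if $Q$ extends, we twist by its extension. If the pair extends, the scheme
of isomorphisms extends with it. To see that it is a torsor we may assume that $G$
is split. The equality $\chi(\varphi)=\chi(g)$ then persists over $R$, and
Lemma~\ref{lem:gerbe} applies. So (ii) follows from Theorem~\ref{thm:main}.

In case (i), the group $J$ acts on the line bundle $\cL(G,g)$ over $\widetilde R$
through a character $J_{\widetilde R}\to\mathbb G_m$. This line bundle is trivial,
since $\widetilde R$ is semi-local. Hence $\cL(E,\varphi)$ is the line bundle induced
from $Q$ by that character. In particular $Q\mapsto\cL(E,\varphi)$ is a
homomorphism. Now (i) follows from Theorem~\ref{thm:crit}.

For (iii) we use a theorem of \v{C}esnavi\v{c}ius and Scholze \cite[Thm.~1.1.3]{CS}:
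{\it the Picard group of the punctured spectrum of a local complete intersection of
dimension at least three is torsion free.} Suppose that a positive multiple of $Q$
extends. By Lemma~\ref{lem:descent} we may assume that $R$ is strictly henselian.
For each simple factor of $G^{\ad}$, the line bundle of (i) has finite order, and
so it is trivial. By Theorem~\ref{thm:crit} the pair $(E^{\ad},\varphi)$ extends.
As in Section~\ref{sec:proof}, the bundle $E$ is now induced by a torsor under a
product of groups $\mu_n$. This torsor extends because $\Pic U$ is torsion free.
Hence $(E,\varphi)$ extends, and so does $Q$.
\end{proof}

The second consequence is global. Let $X\subset\mathbb P^N_\CC$ be a closed
subscheme, let $G$ be an adjoint semisimple group over $\CC$, and fix $d>0$.
A {\it Higgs bundle} is a principal $G$-bundle $E$ over $X$ together with a section
$\varphi$ of $(\Lie G)_E\otimes\cO(d)$. Its {\it characteristic} is the collection of
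the values at $\varphi$ of the basic invariant polynomials. Hitchin's construction
\cite{Hit} gives an everywhere regular Higgs bundle with any prescribed
characteristic. On a curve there are usually many others.

\begin{thm}\label{thm:higgs}
Let $X$ be a complete intersection of dimension at least three, with arbitrary
singularities. Then two everywhere regular Higgs bundles over $X$ with the same
characteristic are isomorphic.
\end{thm}

\begin{proof}
Let $A$ be the homogeneous coordinate ring of $X$. Pull the two Higgs bundles back
to the punctured cone. We get additive regular pairs with $\mathbb G_m$-equivariant
bundles, in which $\varphi$ has weight $d$. By Theorem~\ref{thm:main} they extend to
regular pairs over $\Spec A$. The equivariant structures extend by Hartogs'
principle.

Let $\Spec F$ be the scheme of isomorphisms between the two pairs. It carries a
$\mathbb G_m$-action, so $F$ is a $\ZZ$-graded $A$-algebra. By the additive form of
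the proof of Lemma~\ref{lem:gerbe}, it is faithfully flat over $A$. Its geometric
fibres are cosets of centralizers in characteristic zero, so it is smooth over $A$.

Since $d>0$, the two sections are nilpotent at the vertex. The centralizer of a
regular nilpotent element in an adjoint group is connected and unipotent
\cite{Kos}. So the fibre of $\Spec F$ over the vertex is an affine space. Its Euler
characteristic is non-zero, and therefore it contains a $\mathbb G_m$-fixed point.
This point is a graded homomorphism $F\to A/A_{\ge1}$.

By smoothness, a graded $A$-algebra homomorphism $F\to A/A_{\ge n}$ lifts to
$A/A_{\ge n+1}$. The degree zero component of the lift is again an $A$-algebra
homomorphism, because the kernel of $A/A_{\ge n+1}\to A/A_{\ge n}$ has square zero.
In this way we obtain compatible graded homomorphisms for all $n$. In each degree
they stabilize, and so they define a graded homomorphism $F\to A$. It gives a
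$\mathbb G_m$-equivariant isomorphism of the two pairs, which descends to $X$.
\end{proof}

\end{document}
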